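\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\lp}{lp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Primes $X^2+(Y^2+1)^2$ and $X^2+(Y^3+Z^3)^2$]
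{A short proof that $X^2+(Y^2+1)^2$ and $X^2+(Y^3+Z^3)^2$ capture their primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Merikoski's upper and lower bounds of the expected
order for primes of the form $X^2+(Y^2+1)^2$ and $X^2+(Y^3+Z^3)^2$. We subtract
a major arc model from the sparse coordinate and, after Cauchy--Schwarz, average
over the resulting lattices. This gives a Type II estimate with arbitrary
coefficients in a wider range, so that the sieve can be completed by hand. The
same proof covers $X^2+Y^2$ with $Y$ an incomplete norm form in $k-1$ variables,
for every number field of degree $k\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fouvry and Iwaniec \cite{FoI} proved that one coordinate of a Gaussian prime can
be required to be a prime, and Friedlander and Iwaniec \cite{FI} that it can be
required to be a square. Heath-Brown and Li \cite{HBL} then treated squares of
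primes, and Pratt \cite{Pratt} integers with missing digits. Merikoski
\cite{Mer} reached the values of a non-homogeneous quadratic polynomial, as well
as sums of two cubes. Our purpose is to give a simpler proof of these two
theorems of his.

\begin{theorem}\label{thm1}
For all large $X$,
\[
\sum_{p\leq X}\ \sum_{p=a^2+(y^2+1)^2}1\asymp\frac{X^{3/4}}{\log X}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
For all large $X$,
\[
\sum_{p\leq X}\ \sum_{\substack{p=a^2+(y_1^3+y_2^3)^2\\ y_1,y_2>0}}1
\asymp\frac{X^{5/6}}{\log X}.
\]
\end{theorem}

The remaining theorem of \cite{Mer} concerns Galois fields of sufficiently large
degree. With a short supplement, our argument proves it without either
restriction.

\begin{theorem}\label{thm3}
Let $K$ be a number field of degree $k\geq3$ with integral basis
$\omega_1,\dots,\omega_k$, and let
$P(y)=\Nm_{K/\QQ}(y_1\omega_1+\dots+y_{k-1}\omega_{k-1})$. For all large $X$,
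\[
\sum_{p\leq X}\ \sum_{\substack{p=a^2+P(y)^2\\ 0\leq y_i\leq p^{1/(2k)}}}1
\asymp\frac{X^{1-1/(2k)}}{\log X}.
\]
\end{theorem}

Merikoski's later work \cite{Mer2} allows very general sets of coordinates, but
its asymptotic formula requires more than $X^{2/5}$ of them below $X^{1/2}$.
Theorems \ref{thm1} and \ref{thm2} have only about $X^{1/4}$ and $X^{1/3}$.

\subsection{Sketch of the arguments}
Consider Theorem \ref{thm1}, and put $Y=X^{1/4}$. The difficulty lies in the
Type II sums, in which a Gaussian integer is factored as $\overline wz$ with
$|z|^2\sim N$. As in \cite{FI,Mer}, Cauchy--Schwarz leads, for each pair
$z_1,z_2$, to counting solutions of
\begin{equation}\label{sketch}
y_1^2+1\equiv r(y_2^2+1)\pmod q,\qquad y_1,y_2\leq Y,
\end{equation}
where $q=|\Im\overline{z_1}z_2|\ll N$ and $r$ depends on $z_1,z_2$. In
\cite{Mer} each count is evaluated with an error of about $q^{1/2}$. This is
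smaller than the main term $Y^2/q$ when $N<X^{1/3}$.

However, a typical pair $(q,r)$ comes from only $O(1)$ pairs $z_1,z_2$, so an
average over $r$ suffices. For prime $q>Y$, the variance of the count
\eqref{sketch} is essentially
\[
\frac1{q^2}\sum_{\chi\neq\chi_0}\Big|\sum_{y\leq Y}\chi(y^2+1)\Big|^4 .
\]
Estimating two of the four factors by the Weil bound and the other two by
orthogonality gives about $q^{-2}\cdot q\cdot qY=Y$. The typical error is
therefore at most about $Y^{1/2}$, which allows $N<X^{3/8}$. For sums of two
cubes Parseval's identity does most of the work, and the limit $X^{2/9}$ of
\cite{Mer} becomes $X^{1/3}$.

The wider ranges simplify the sieve: two elementary integrals replace the two-
and four-dimensional integrals that \cite{Mer} bounds by computer. Two further
choices remove most of the other work.
\begin{itemize}
\item We subtract a major arc model from the sparse coordinate at the outset. No
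main term then survives Cauchy--Schwarz, so the coefficients need not be
square-free, free of small primes, or of Siegel--Walfisz type. We need no
preliminary sieve and no finer-than-dyadic partitions.
\item We count the pairs $z_1,z_2$ as bases of a lattice inside a convex set.
This one count covers all $q\neq0$. Pairs with a common factor, with a small
angle, or with an exceptional $q$ or $r$ need no separate treatment.
\end{itemize}

Several ingredients have been used before. Averaging over the residue class is
the idea of Heath-Brown and Li \cite{HBL}, who had a homogeneous congruence.
Green and Sawhney \cite{GS} replace the weights on the coordinates by models and
sieve over ideals. Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} use the
major arc model for squares in their work on $n^2+h$. They also treat a
congruence modulo a determinant by additive characters and the large sieve, much
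as we do for $k\geq3$. Our Type I argument is that of \cite{FoI}, and the sieve
is Harman's \cite{Har}.

No result of those papers is assumed. Besides textbook tools we use the bounds of
Hua and Weil for complete sums in one variable and Mitsui's Siegel--Walfisz
theorem for $\Z[i]$. Deligne's bound is needed only for Theorem \ref{thm3}. Each
of these is stated where it is used.

\subsection{Notations}
We write $n\sim N$ for $N<n\leq2N$, and $e(x)=e^{2\pi ix}$, $e_d(x)=e(x/d)$. A
star restricts a sum to reduced residue classes, and $\EE$ denotes an average. We
write $d_2$ for the product of the prime powers $p^j\,\|\,d$ with $j\geq2$. Since
there are $O(x^{1/2})$ powerful numbers up to $x$,
\begin{equation}\label{powerful}
\sum_{d\leq X}d_2^{1/2}/d\ll(\log X)^2 .
\end{equation}
Gothic letters denote non-zero ideals of $\Z[i]$, and $\Nm$ is the norm. We
identify $\Z[i]$ with $\Z^2$, so that $w\cdot z=\Re\overline wz$, and call $z$
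primitive if its coordinates are coprime. The number $\eps>0$ is arbitrarily
small and may change from line to line. Implied constants may depend on $\eps$,
on the polynomial, and on the fixed parameters and smooth functions below. A
quantity is \emph{negligible} if it is $O(X^{-100})$.

\section{The set-up}
Let $P$ be $y^2+1$, or $y_1^3+y_2^3$, or the form in Theorem \ref{thm3}. In each
case $P$ has degree $k$ and $s=k-1$ variables, and $P=P_0+P(0)$, where $P_0$ is a
form in which $y_1^k$ occurs. Put
\[
B=X^{1/2},\qquad Y=B^{1/k},\qquad L=\log X,\qquad R=L^{1000k}.
\]
Choose a box in $(0,1)^s$ on which $0<|P_0|<1$ and on which $\partial_1P_0$ and
$\partial_1^2P_0$ do not vanish. Fix a non-zero smooth $g\geq0$ supported in this
box. Taking $P_0$ as a coordinate, we see that the image of the measure
$g(u)\,du$ under $P_0$ is $\rho(t)\,dt$, with $\rho\geq0$ smooth and compactly
supported in $0<|t|<1$. For $m\in\Z^s$ let
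\[
G_d(h,m)=d^{-s}\sum_{x\in(\Z/d\Z)^s}e_d(hP(x)+m\cdot x),\qquad
\delta_d(b)=\sumstar_{h\,(d)}G_d(h,0)e_d(-hb).
\]
The sparse weight and its (real-valued) major arc model are
\[
\lambda(b)=Y\sum_{P(y)=b}g(y/Y),\qquad
\lambda^\sharp(b)=\rho\Big(\frac{b-P(0)}B\Big)\sum_{d\leq R}\delta_d(b).
\]
Both are supported on $0<|b|\leq B$. We set
\[
f=\lambda-\lambda^\sharp,\qquad E(\alpha)=\sum_bf(b)e(\alpha b).
\]
Fix a non-zero smooth $\psi\geq0$ supported in $[1,2]$, and define
$\A=(a_\n)$, $\B=(b_\n)$ and $\CC=(c_\n)$ by
\[
a_\n=\sum_{(v)=\n}\lambda(\Re v)\psi\Big(\frac{\Im v}B\Big),\qquad
b_\n=\sum_{(v)=\n}\lambda^\sharp(\Re v)\psi\Big(\frac{\Im v}B\Big),\qquad
c_\n=a_\n-b_\n .
\]
These are supported on $X\leq\Nm\n\leq5X$. A Gaussian prime off the axes has
prime norm, and each pair $(a,y)$ is counted with weight $O(Y)$. Hence, on
replacing $X$ by $X/5$, the lower bounds in all three theorems follow from
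\begin{equation}\label{goal}
\sum_\p a_\p\gg X/L .
\end{equation}

\subsection{Lemmas}
\begin{lemma}\label{arith}
The following hold uniformly in $b\neq0$, $d\geq1$ and $m\in\Z^s$.
\begin{enumerate}
\item[(i)] The equation $P(y)=b$ has $O(Y^\eps)$ integer solutions in $[0,Y]^s$.
\item[(ii)] If $(h,d)=1$, then $G_d(h,m)\ll d^{-1/(2k)}$.
\item[(iii)] If $k\geq3$, then
$\sum^*_{h\,(d)}|G_d(h,m)|^2\ll d_2^{1/2}d^{-1/7}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Hua's bound \cite[Theorem 7.1]{Vau} gives
$\sum_{x\,(d)}e_d(F(x))\ll(c,d)^{1/k}d^{1-1/k+\eps}$ for $F\in\Z[x]$ of degree
$k$ with leading coefficient $c$. Applying it to $x_1$ proves (ii). For
$y_1^3+y_2^3$ it applies to both variables and gives
$G_d(h,m)\ll d^{-2/3+\eps}$, which implies (iii). Part (i) is clear for $y^2+1$,
and for $y_1^3+y_2^3$ it follows from $y_1+y_2\mid b$. For norm forms, (i) and
(iii) are proved in Section \ref{normsection}.
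\end{proof}

We have $\sum_b\lambda(b)\ll B$ and $\lambda^\sharp\ll R^2$, and (i) gives
$\lambda\ll YX^\eps$. Therefore
\begin{equation}\label{norms}
\sum_b|f(b)|\ll BX^\eps,\qquad\sum_bf(b)^2\ll BYX^\eps .
\end{equation}

\begin{lemma}[Poisson summation]\label{poisson}
Let $\theta\in\R$, $T=1+B|\theta|$ and $dT\leq X^{2/5}$. There are numbers
$I_m=I_m(d,\theta)\ll B$ with
\[
\sum_{m\in\Z^s}|I_m|\ll BT^{-1/2}(1+dT/Y)^s
\]
such that, for all $h$ coprime to $d$,
\begin{align}
\sum_b\lambda(b)e((h/d+\theta)b)&=\sum_mI_mG_d(h,m),\label{p1}\\
\sum_b\lambda^\sharp(b)e((h/d+\theta)b)
&=\mathbf1_{d\leq R}\,I_0G_d(h,0)+O(X^{-100}).\label{p2}
\end{align}
If $dT\leq R$, then $E(h/d+\theta)$ is negligible.
\end{lemma}
\begin{proof}
Poisson summation in $y$ modulo $d$ gives \eqref{p1} with $I_m=I(m/d,\theta)$,
where
\[
I(\xi,\theta)=B\,e(\theta P(0))\int g(u)\,
e\big(B\theta P_0(u)-Y\xi\cdot u\big)\,du .
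\]
The second derivative test in $u_1$ gives $I\ll BT^{-1/2}$. When $Y|\xi|/T$
exceeds a large constant, integration by parts gives $I\ll_jB(Y|\xi|)^{-j}$.
Thus, for every $j$,
\[
I_m\ll_jBT^{-1/2}\Big(1+\frac{Y|m|}{dT}\Big)^{-j}.
\]
This gives the bound for $\sum|I_m|$, and shows that the terms $m\neq0$ are
negligible if $dT\leq R$.

By the definition of $\rho$ we have
$I(0,\theta)=\int\rho((t-P(0))/B)e(\theta t)\,dt\ll_jBT^{-j}$. By Poisson
summation in $b$, the left side of \eqref{p2} equals
\[
\sum_{d'\leq R}\ \sum_{\substack{h'\in\Z\\(h',d')=1}}
G_{d'}(h',0)\,I\Big(0,\frac hd-\frac{h'}{d'}+\theta\Big).
\]
Here $|\theta|\leq X^{-1/10}/d$. So if $h'/d'\neq h/d$, the last argument has
absolute value at least $1/(2dR)\geq X^{1/11}/B$, and these terms are negligible
in total.
\end{proof}

\section{Type I information}
\begin{prop}[Type I estimate]\label{typeI}
For $D=X^{7/10}$ we have
\[
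\sum_{\Nm\dd\leq D}\Big|\sum_\n c_{\dd\n}\Big|\ll XL^{-10}.
\]
\end{prop}
\begin{proof}
Write $\dd=(\ell w)$, where $\ell\geq1$ is an integer and $w=u+iv$ is primitive
with $|u|\leq v$. Put $q=|w|^2$ and $\nu\equiv-uv^{-1}\pmod q$. Then $w\mid b+ia$
if and only if $a\equiv\nu b\pmod q$. Poisson summation in $a$ gives
\[
\sum_\n c_{\dd\n}=\sum_{h\in\Z}\sum_bf(\ell b)\,e_q(\nu hb)
\int\psi(\ell qt/B)e(-ht)\,dt .
\]

The terms $h=0$ contribute $\ll BL\sum_\ell\ell^{-1}|\sum_bf(\ell b)|$. By
\eqref{norms} and the divisor bound, the part $\ell>Y$ of this is
$O(X^{1+\eps}/Y)$. For $\ell\leq Y$ we use
\[
\sum_bf(\ell b)=\frac1\ell\sum_{d\mid\ell}\ \sumstar_{h\,(d)}E(h/d).
\]
By Lemmas \ref{poisson} and \ref{arith}(ii), this is negligible for $\ell\leq R$
and is $O(B\ell^{-1/(3k)})$ otherwise. So these $\ell$ contribute
$O(XLR^{-1/(3k)})$.

For the terms $h\neq0$, fix $\ell$ and a range $q\sim Q\leq D/\ell^2$. We may
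truncate at $|h|\leq H=X^\eps\ell Q/B$, and the integral is over
$0\leq t\ll B/(\ell Q)$. For fixed $t$ put
\[
\xi_n=\sum_{\substack{hb=n\\0<|h|\leq H}}e(-ht)f(\ell b).
\]
This is supported on $0<|n|\leq X^\eps Q$, and $\sum|\xi_n|^2\ll X^\eps\ell QY$ by
\eqref{norms}. If $u'$ is an inverse of $u$ modulo $v$, then reciprocity gives
\[
\frac\nu q\equiv\frac{u'}v-\frac u{qv}\pmod1 .
\]
Each fraction $u'/v$ modulo $1$ has $v\leq\sqrt{2Q}$ and arises from at most
three $w$. Hence an interval of length $1/Q$ contains $O(1)$ of the points
$\nu/q$. There are $O(Q)$ values of $w$, so Cauchy--Schwarz and the classical
large sieve inequality yield
\[
\frac B{\ell Q}\sum_{|w|^2\sim Q}\Big|\sum_n\xi_ne_q(\nu n)\Big|
\ll\frac{X^\eps B}{\ell Q}\,Q^{1/2}(Q\cdot\ell QY)^{1/2}
\ll\frac{X^\eps B(DY)^{1/2}}{\ell^{3/2}}.
\]
Since $Y\leq X^{1/4}$, the sum over $\ell$ and dyadic $Q$ is
$O(X^{39/40+\eps})$.
\end{proof}

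\section{Type II information: initial reductions}
Fix a small $\eta\in(0,10^{-3})$ and set
\[
[\sigma_1,\sigma_2]=
\begin{cases}
[\frac14+\eta,\frac38-\eta],&k=2,\\[2pt]
[\frac16+\eta,\frac13-\eta],&k\geq3,
\end{cases}
\qquad J=[\sigma_1,\sigma_2]\cup[1-\sigma_2,1-\sigma_1].
\]
Note that $X^{\sigma_1}\geq YX^\eta$. Order the prime ideals by norm, breaking
ties arbitrarily, and write $\prec$ for this order. Let $\lp(\n)$ be the least
prime factor of $\n$, with $\lp((1))=\infty$.

\begin{prop}[Type II estimate]\label{typeII}
Let $\alpha_\m$ and $\beta_\n$ be bounded, with $\alpha_\m=0$ unless
$(\log\Nm\m)/L\in J$. Then
\[
\sum_{\substack{\m,\n\\ \lp(\m)\preceq\lp(\n)}}\alpha_\m\beta_\n c_{\m\n}
\ll XL^{-10}.
\]
\end{prop}

We deduce this from a mean square estimate, which is proved in Section
\ref{dispersionsection}.

\begin{prop}\label{dispersion}
Let $YX^{\eta/3}\leq N\leq5X^{\sigma_2}$ and $M=X/N$. Let $\beta_z$ be bounded
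and supported on primitive $z$ with $|z|^2\sim N$. Then
\[
\sum_{|w|^2\leq5M}\Big|\sum_z\beta_zf(w\cdot z)\Big|^2\ll XNL^{-100}.
\]
\end{prop}

\begin{proof}[Proof that Proposition \ref{dispersion} implies Proposition
\ref{typeII}]
In a non-zero term neither ideal is $(1)$. Let $j,j'\leq X$ be the positions of
$\lp(\m),\lp(\n)$ in our order. The identity
\[
\mathbf1_{j\leq j'}=\int_0^1e((j'-j)t)\sum_{0\leq n\leq X}e(-nt)\,dt
\]
removes the cross-condition at the cost of a factor $O(L)$. One of the two ideals
has norm in $[X^{\sigma_1},5X^{\sigma_2}]$. Write it as $(z)$ and the other as
$(\overline w)$. At the cost of another factor $O(L)$ we may assume that
$|z|^2\sim N$ and $|w|^2\leq5X/N$, where $X^{\sigma_1}/2\leq N\leq5X^{\sigma_2}$.

On the strip $|\Re v|\leq1$, the function $\psi(\Im v)$ agrees with a smooth
compactly supported function on $\C^\times$. By Fourier inversion, the latter is
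an absolutely convergent superposition of the characters $(v/|v|)^n|v|^{it}$. At
$v=\overline wz/B$ these can be absorbed into the coefficients. It is thus enough
to show, for bounded $\beta_z$, that
\[
\sum_{|w|^2\leq5X/N}\Big|\sum_{|z|^2\sim N}\beta_zf(w\cdot z)\Big|\ll XL^{-12}.
\]
Write $z=\ell z'$ with $z'$ primitive. For each $\ell\leq X^{\eta/4}$ we use
$w\cdot z=\ell w\cdot z'$, Cauchy--Schwarz, and Proposition \ref{dispersion} with
$N/\ell^2$ in place of $N$. This gives $O(XL^{-50}/\ell)$, which is acceptable.
For larger $\ell$, note that $\ell$ divides both coordinates of
$\overline wz=b+ia$. By the divisor bound and \eqref{norms}, these terms
contribute
\[
\ll X^\eps\sum_b|f(b)|\sum_{\ell\mid b,\ \ell>X^{\eta/4}}\frac B\ell
\ll X^{1-\eta/4+\eps}.\qedhere
\]
\end{proof}

\section{Applications of the Weil bound and Parseval's identity}
\begin{lemma}\label{weil}
Let $P=y^2+1$. For every $m\in\Z$ and every character $\chi$ modulo $d$,
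\[
\Big|\sumstar_{h\,(d)}\chi(h)G_d(h,m)\Big|\leq\tau(d)\,d_2^{1/2}.
\]
\end{lemma}
\begin{proof}
By the Chinese remainder theorem we may assume that $d$ is a prime power. The
Gauss sum bound $|G_d(h,m)|\leq(2/d)^{1/2}$ suffices unless $d=p$ is an odd
prime. In that case, completing the square shows that $G_p(h,m)$ is a unimodular
constant times $p^{-1/2}(\frac hp)e_p(h-(4h)^{-1}m^2)$. The claim now follows
from the Weil bound \cite{Weil}
\[
\Big|\sumstar_{h\,(p)}\chi'(h)e_p(h+ch^{-1})\Big|\leq2p^{1/2},
\]
which holds for every integer $c$ and every character $\chi'$ modulo $p$.
\end{proof}

For $\theta=(\theta_1,\theta_2)\in\R^2$ and $(r,d)=1$, put
$T=1+B\max(|\theta_1|,|\theta_2|)$ and
\[
C_d(r,\theta)=\sumstar_{h\,(d)}E\Big(\frac hd+\theta_1\Big)
E\Big(\frac{rh}d+\theta_2\Big).
\]

\begin{prop}\label{correlation}
With $Q_0=X^{\sigma_2+\eta/2}$ we have
\[
\mathcal E:=\int_{\R^2}\ \sum_{d\leq Q_0/T}
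\frac{\EE^*_{r\,(d)}|C_d(r,\theta)|}{dT^2}\,d\theta\ll L^{-100}.
\]
\end{prop}
\begin{proof}[Proof for $k=2$]
Replacing $r$ by $r^{-1}$ interchanges $\theta_1$ and $\theta_2$, so we may assume
that $|\theta_1|\geq|\theta_2|$. Put $Q=dT$ and $E_j(h)=E(h/d+\theta_j)$. By Lemma
\ref{poisson} we may assume that $Q>R$. Parseval's identity on $(\Z/d\Z)^\times$
gives
\begin{equation}\label{young}
\EE^*_r|C_d(r,\theta)|^2\leq
\max_\chi\Big|\sumstar_{h\,(d)}\chi(h)E_1(h)\Big|^2\ \EE^*_h|E_2(h)|^2 .
\end{equation}
By Lemmas \ref{poisson} and \ref{weil},
\[
\sumstar_{h\,(d)}\chi(h)E_1(h)\ll d^\eps d_2^{1/2}BT^{-1/2}(1+Q/Y).
\]
There are $O(Y+\tau(d)Y^2/d)$ pairs $0<y_1,y_2<Y$ with $d\mid y_1^2-y_2^2$.
Indeed, if $y_1\neq y_2$, then $y_1-y_2$ and $y_1+y_2$ are non-zero multiples of
complementary divisors of $d$. We apply orthogonality over all $h$ modulo $d$ to
the part of $E_2$ coming from $\lambda$. The part coming from $\lambda^\sharp$ is
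$O(Bd^{-1/2})$ by \eqref{p2}. As $B=Y^2$, we obtain
\[
\EE^*_h|E_2(h)|^2\ll d^\eps B^2(d^{-1}+Y^{-1}).
\]
Since $R<Q\leq Q_0=Y^{3/2}X^{-\eta/2}$, it follows from \eqref{young} that
\[
\EE^*_r|C_d(r,\theta)|\ll B^2d_2^{1/2}Q^\eps(1+Q/Y)(Q^{-1/2}+Y^{-1/2})
\ll B^2d_2^{1/2}R^{-1/3}.
\]
Now \eqref{powerful} and $\int_{T\leq Q_0}B^2T^{-2}\,d\theta\ll L$ give
$\mathcal E\ll L^3R^{-1/3}$.
\end{proof}

\begin{proof}[Proof for $k\geq3$]
For $t\in\R$ let $V_d(t)=\sum^*_{h\,(d)}|E(h/d+t)|^2$. Then
$|C_d(r,\theta)|\leq V_d(\theta_1)+V_d(\theta_2)$. Integrating out the other
variable, we get
\[
\mathcal E\ll\frac1B\int_\R\ \sum_{d\leq Q_0/T}\frac{V_d(t)}{dT}\,dt,
\qquad\text{where now }T=1+B|t|.
\]
The part $dT\leq R$ is admissible by the last claim of Lemma \ref{poisson}. Put
$Q_1=Y^{1+1/(30s)}$. If $R<dT\leq Q_1$, then $(1+dT/Y)^{2s}\ll(dT)^{1/15}$. So
Lemma \ref{poisson}, Minkowski's inequality and Lemma \ref{arith}(iii) give
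\[
V_d(t)\ll B^2d_2^{1/2}(dT)^{1/15-1/7}\ll B^2d_2^{1/2}R^{-1/14}.
\]
By \eqref{powerful} this range contributes $O(L^3R^{-1/14})$.

Split the rest into $O(L^2)$ ranges $d\sim D$, $dT\sim Q$, where
$Q_1\leq Q\leq Q_0$ and $D\leq 2Q$. The fractions $h/d$ are $(2D)^{-2}$-spaced and
$|t|\leq2Q/(DB)$. Hence the points $h/d+t$ cover $\R/\Z$ at most $O(1+Q^2/B)$
times. By Parseval's identity and \eqref{norms}, each range contributes
\[
\ll\frac{1+Q^2/B}{BQ}\sum_bf(b)^2\ll X^\eps\Big(\frac Y{Q_1}+\frac{Q_0Y}B\Big).
\]
This saves a power of $X$, because $Y\leq X^{1/6}$ and $Q_0=X^{1/3-\eta/2}$.
\end{proof}

\section{Proof of Proposition \ref{dispersion}}\label{dispersionsection}
Fix a Schwartz function $F\geq0$ on $\R^2$ such that $F(x)\geq1$ for $|x|^2\leq5$
and $\widehat F$ is supported in the unit disc. After inserting $F(w/\sqrt M)$
and expanding the square, it suffices to bound $\sum_{z_1,z_2}|U(z_1,z_2)|$. Here
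$z_1,z_2$ are primitive, $|z_j|^2\sim N$, and
\[
U(z_1,z_2)=\sum_{w\in\Z^2}F(w/\sqrt M)f(w\cdot z_1)f(w\cdot z_2).
\]
Let $A$ be the matrix with rows $z_1,z_2$, and let $q=|\det A|$.

\subsection{The diagonal}
If $q=0$, then $z_2=\pm z_1$. The solutions of $w\cdot z_1=b$ are spaced $|z_1|$
apart on a line, so their total weight is $O(\sqrt{M/N})$. By \eqref{norms} these
pairs contribute
\[
\ll N\sqrt{M/N}\sum_bf(b)^2\ll X^{1+\eps}Y\ll X^{1-\eta/4}N .
\]

\subsection{The off-diagonal}
Let $q\geq1$. The lattice $A\Z^2$ has index $q$, and it projects onto $\Z$ in each
coordinate because $z_1,z_2$ are primitive. Therefore it equals
\[
\Lambda_{q,r}=\{(b_1,b_2)\in\Z^2:\ b_1+rb_2\equiv0\ (\mathrm{mod}\ q)\}
\]
for a reduced class $r$ modulo $q$. We substitute $b=Aw$, detect the congruence by
additive characters, and use the inversion formula
\[
F(A^{-1}b/\sqrt M)=Mq\int_{\R^2}\widehat F(\sqrt MA^{\mathsf T}\theta)\,
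e(\theta\cdot b)\,d\theta .
\]
Reducing the fractions $h/q$ to lowest terms, we find that
\begin{equation}\label{Uformula}
U(z_1,z_2)=M\int_{\R^2}\widehat F(\sqrt MA^{\mathsf T}\theta)
\sum_{d\mid q}C_d(r,\theta)\,d\theta .
\end{equation}

We claim that, for given $q$, $r$ and $\theta$,
\begin{equation}\label{count}
\#\{(z_1,z_2):\ A\Z^2=\Lambda_{q,r},\
\widehat F(\sqrt MA^{\mathsf T}\theta)\neq0\}\ll\frac N{qT}.
\end{equation}
The columns of such an $A$ form a basis of $\Lambda_{q,r}$ lying in the symmetric
convex set
\[
\mathcal K=\{x\in\R^2:\ |x|\leq2\sqrt N,\ |x\cdot\theta|\leq M^{-1/2}\},
\]
whose area is $O(N/T)$. If there is any such $A$, then $\mathcal K$ contains a
fundamental parallelogram centred at $0$. Its translates by the points of
$\Lambda_{q,r}\cap\mathcal K$ are disjoint and lie in $2\mathcal K$. So there are
$O(N/(qT))$ choices for the longer column. That column has length at least
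$\sqrt N$, and it determines the other one up to sign and the addition of its own
multiples. This leaves $O(1)$ choices in $\mathcal K$ and proves \eqref{count}.

In particular only $q\ll N/T$ occur, and these satisfy $q\leq Q_0/T$. For
$d\mid q$ we have
$q^{-1}\sum^*_{r\,(q)}|C_d(r,\theta)|\leq\EE^*_{r\,(d)}|C_d(r,\theta)|$, and each
$d$ has $O(N/(dT))$ multiples $q$ in this range. By \eqref{Uformula} and
\eqref{count}, the off-diagonal pairs contribute
\[
\ll M\int_{\R^2}\sum_{q\ll N/T}\frac N{qT}\sumstar_{r\,(q)}\ \sum_{d\mid q}
|C_d(r,\theta)|\,d\theta\ll MN^2\mathcal E .
\]
Proposition \ref{correlation} completes the proof.\qed

\section{The sieve argument}
For any of our three sequences, say $\CC$, write
\[
S(\CC_\m,\p)=\sum_{\lp(\n)\succeq\p}c_{\m\n},\qquad
S(\CC_\m,x)=\sum_{\Nm\lp(\n)\geq x}c_{\m\n},
\]
omitting the subscript if $\m=(1)$. Put $\gamma=\sigma_2-\sigma_1>1/9$ and
$Z=X^\gamma$. The next lemma is a case of Harman's fundamental theorem
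\cite[Chapter 3]{Har}.

\begin{lemma}\label{fundamental}
If $\mathcal M$ is $\{(1)\}$ or a set of prime ideals with norms in $[Z,3B]$,
then
\[
\sum_{\m\in\mathcal M}S(\CC_\m,Z)\ll XL^{-10}.
\]
\end{lemma}
\begin{proof}
We have the Buchstab identities
\[
S(\CC_\m,Z)=\sum_\n c_{\m\n}-\sum_{\Nm\p<Z}S(\CC_{\m\p},\p),\qquad
S(\CC_\dd,\p)=\sum_\n c_{\dd\n}-\sum_{\p'\prec\p}S(\CC_{\dd\p'},\p').
\]
Apply the first, and then apply the second repeatedly to every term with
$\Nm\dd\leq X^{1-\sigma_2}$. Each ideal $\dd$ arises at most once. We are left
with terms $\pm\sum_\n c_{\dd\n}$ with $\Nm\dd\leq X^{1-\sigma_2}\leq X^{7/10}$,
and terms $\pm S(\CC_\dd,\lp(\dd))$ with
$X^{1-\sigma_2}<\Nm\dd\leq X^{1-\sigma_1}$. Propositions \ref{typeI} and
\ref{typeII} apply to these, respectively.
\end{proof}

\subsection{The model sequence}
Put
\[
\Psi(v)=\rho\Big(\frac{\Re v-P(0)}B\Big)\psi\Big(\frac{\Im v}B\Big),\qquad
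\Phi(t)=\frac2\pi\int_0^{2\pi}\Psi(\sqrt t\,e^{i\vartheta})\,d\vartheta,
\]
and $W=\int_0^\infty\Phi(t)\,dt\asymp X$. Let $\kappa(d)$ be the average of
$\delta_d(\Re u)$ over $u\in(\Z[i]/(d))^\times$, and let
$\mathfrak S=\sum_{d\leq R}\kappa(d)$.

\begin{lemma}\label{model}
We have $\mathfrak S\asymp1$. If $\Nm\m\leq X^{9/10}$ and $\Nm\lp(\m)\geq Z$, then
for every interval $\mathcal I$,
\[
\sum_{\Nm\p\in\mathcal I}b_{\p\m}
=\mathfrak S\sum_{\Nm\p\in\mathcal I}\Phi(\Nm(\p\m))
+O\Big(\frac X{L^{10}\,\Nm\m}\Big).
\]
\end{lemma}
\begin{proof}
The function $\kappa$ is multiplicative. For $j\geq2$, averaging over the
translations of $u$ by integer multiples of $p^{j-1}$ gives $\kappa(p^j)=0$. Also
$1+\delta_p(b)$ is $p$ times the proportion of $x$ with $P(x)\equiv b\pmod p$.
Therefore
\[
1+\kappa(p)=\frac{\EE_{x\,(p)}\,n_p(P(x))}{\EE_{b\,(p)}\,n_p(b)},\qquad
n_p(b)=\#\{a\ (p):\ p\nmid a^2+b^2\}.
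\]
Here $\max(1,p-2)\leq n_p(b)\leq p$, and $n_p(b)$ is the same for all
$b\not\equiv0$. Since $p\mid P(x)$ for a proportion $O(1/p)$ of the $x$, the ratio
is positive and equals $1+O(p^{-2})$. So $\mathfrak S$ tends to a positive limit.

Mitsui's theorem \cite{Mit} states that, for any fixed $C$, the number of Gaussian
primes $\varpi\equiv u\pmod d$ with $|\varpi|^2\leq x$ and
$0\leq\arg\varpi\leq\vartheta$ is
\[
\frac{2\vartheta\operatorname{li}(x)}{\pi\,|(\Z[i]/(d))^\times|}
+O_C\big(x(\log x)^{-C}\big),
\]
uniformly for $d\leq(\log x)^C$, $u$ coprime to $d$, and $\vartheta\leq2\pi$.
Write $\m=(w)$. The sum to be evaluated is
\[
\sum_{d\leq R}\ \sum_{|\varpi|^2\in\mathcal I}
\Psi(\varpi w)\,\delta_d(\Re\varpi w).
\]
Here $|\varpi|^2\asymp X/\Nm\m\geq X^{1/10}$, and $w$ is coprime to every
$d\leq R$. We split into reduced classes modulo $d$ and sum by parts in
$|\varpi|^2$ and $\arg\varpi$. The inner sum becomes
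$\kappa(d)\int_{\mathcal I}\Phi(t\,\Nm\m)\,dt/\log t$, with an error
$O_C(XL^{-C}/\Nm\m)$ for any $C$. The inner sum for $d=1$ is exactly
$\sum_{\Nm\p\in\mathcal I}\sum_{(v)=\p\m}\Psi(v)$, and by the prime ideal theorem
the same integral also approximates $\sum_{\Nm\p\in\mathcal I}\Phi(\Nm(\p\m))$ to
this accuracy. Summing over $d$ proves the lemma.
\end{proof}

\subsection{Buchstab iterations}
Let $\p_1,\p_2$ run over primes with norms in $[Z,3B)$, and write
$\Nm\p_j=X^{\alpha_j}$. Two applications of Buchstab's identity give
\[
\sum_\p c_\p=S(\CC,3B)=S(\CC,Z)-\sum_{\alpha_1\in J}S(\CC_{\p_1},\p_1)
-\sum_{\alpha_1\notin J}S(\CC_{\p_1},Z)
+\sum_{\substack{\p_2\prec\p_1\\ \alpha_1\notin J}}S(\CC_{\p_1\p_2},\p_2).
\]
The first three terms are $O(XL^{-10})$ by Lemma \ref{fundamental} and Proposition
\ref{typeII}. In the last sum, the part with $\alpha_2\in J$ has
$\alpha_1>\sigma_2$. Proposition \ref{typeII} applies to it with $\m=\p_2$ and
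$\beta_\n=\#\{\p_1\mid\n:\ \alpha_1>\sigma_2\}$. It also applies, with
$\m=\p_1\p_2$, to the part with $\alpha_2\notin J$ and $\alpha_1+\alpha_2\in J$.
What remains is
\[
\Sigma(\CC)=\sum_{\substack{\p_2\prec\p_1\\
\alpha_1,\,\alpha_2,\,\alpha_1+\alpha_2\notin J}}S(\CC_{\p_1\p_2},\p_2)
=\Sigma(\A)-\Sigma(\B).
\]
Since $\Sigma(\A)\geq0$, we conclude that
\begin{equation}\label{lower}
\sum_\p a_\p\geq\sum_\p b_\p-\Sigma(\B)+O(XL^{-10}).
\end{equation}

Lemma \ref{model} gives $\sum_\p b_\p=(1+o(1))\mathfrak SW/L$. In $\Sigma(\B)$,
fix the cofactor of $\p_1$. Then $\p_1$ runs over the primes with norms in $O(1)$
intervals, apart from at most one prime with the same norm as $\p_2$. So Lemma
\ref{model} lets us replace $b_\n$ by $\mathfrak S\Phi(\Nm\n)$, with a total error
$O(XL^{-9})$.

Let $\omega$ be Buchstab's function, given by $u\omega(u)=1$ on $[1,2]$ and
$(u\omega(u))'=\omega(u-1)$ for $u>2$. By the prime ideal theorem and the usual
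induction, there are $(\omega(u)+o(1))x/\log y$ ideals of norm at most $x=y^u$
with no prime factor of norm below $y$. This holds uniformly for $u$ in compact
subsets of $(1,\infty)$. For $u\leq2$ there are $O(x/\log y)$ such ideals other
than $(1)$, and for $u<1$ there are none. The unit ideal contributes
$O((B/L)^2)$ to our sum. Partial summation now gives
\[
\Sigma(\B)=(\Omega(\eta)+o(1))\frac{\mathfrak SW}L,\qquad
\Omega(\eta)=\iint_{\mathcal U}
\omega\Big(\frac{1-\alpha_1-\alpha_2}{\alpha_2}\Big)
\frac{d\alpha_1\,d\alpha_2}{\alpha_1\alpha_2^2},
\]
where $\mathcal U$ is the region
\[
\gamma\leq\alpha_2\leq\alpha_1\leq\tfrac12,\qquad\alpha_1+2\alpha_2\leq1,\qquad
\alpha_1,\ \alpha_2,\ \alpha_1+\alpha_2\notin J .
\]
The integral $\Omega(\eta)$ is continuous at $\eta=0$. Hence \eqref{goal} follows
from \eqref{lower}, for small enough $\eta$, once we check that $\Omega(0)<1$.

Take $\eta=0$, and note that $\alpha_2\leq1/3$ on $\mathcal U$. If $k\geq3$, then
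$\alpha_2\in[1/6,1/3]\subset J$, so $\mathcal U$ is empty. If $k=2$, then
$1/8\leq\alpha_2<1/4$, and $\mathcal U$ consists of two triangles. In one,
$\alpha_1<1/4$ and $\alpha_1+\alpha_2>3/8$. In the other, $\alpha_1>3/8$ and
$\alpha_1+\alpha_2<5/8$. On both, the argument of $\omega$ is at least $3/2$.

We have $\omega(u)\leq2/3$ for $u\geq3/2$. On $[3/2,3]$ this follows from the
formulas $1/u$ and $(1+\log(u-1))/u$, and the differential equation then
propagates it. Thus
\begin{align*}
\Omega(0)&\leq\frac23\Big(\int_{3/16}^{1/4}\int_{3/8-\alpha_1}^{\alpha_1}
+\int_{3/8}^{1/2}\int_{1/8}^{5/8-\alpha_1}\Big)
\frac{d\alpha_2\,d\alpha_1}{\alpha_1\alpha_2^2}\\
&=\frac23\Big(\frac83\log2-\frac43\Big)
+\frac23\Big(8\log\frac43-\frac85\log\frac83\Big)
<\frac23(0.52+0.74)<1 .
\end{align*}
This proves \eqref{goal}.

\subsection{The upper bounds}
In all three theorems $y\in[-Y,Y]^s$, and $b=P(y)$ satisfies $0<|b|\leq B$. Fix
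$y$. The congruence $a^2+b^2\equiv0\pmod p$ has one solution $a$ if $p\mid2b$, and
$1+(\frac{-1}p)$ solutions otherwise. By the upper bound sieve
\cite[Theorem 2.2]{HR}, the number of $|a|\leq B$ with $a^2+b^2$ prime is
therefore
\[
\ll\frac BL\prod_{p\mid b}\Big(1+\frac1p\Big)
\ll\frac BL\sum_{d\mid b,\ d\leq Y}\frac{\mu(d)^2}d,
\]
where the divisors $d>Y$ were removed by the divisor bound. A square-free
$d\leq Y$ divides $P(y)$ for $O(Y^sd^{\eps-1})$ of the $y$. Summing over $y$ gives
$O(BY^s/L)=O(X^{1-1/(2k)}/L)$. Theorems \ref{thm1} and \ref{thm2} are now
proved.\qed

\section{The arithmetic information for Theorem \ref{thm3}}\label{normsection}
It remains only to prove parts (i) and (iii) of Lemma \ref{arith} for
$P(x)=\Nm_{K/\QQ}(\xi(x))$, where $\xi(x)=x_1\omega_1+\dots+x_s\omega_s$.

\subsection{Representations}
If $P(y)=b\neq0$ with $y\in[0,Y]^s$, then $\xi(y)$ generates one of the
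$O(Y^\eps)$ ideals of $O_K$ of norm $|b|$. Its conjugates satisfy
$Y^{1-k}\ll|\sigma\xi(y)|\ll Y$. By Dirichlet's unit theorem each ideal has
$O(L^k)$ such generators. This proves (i).

\subsection{Complete sums}
The function $\Gamma(d)=\max_m\sum^*_{h\,(d)}|G_d(h,m)|^2$ is multiplicative. We
shall show that
\begin{equation}\label{gamma}
\Gamma(p)\ll p^{-1}\quad\text{for primes }p,\qquad
\Gamma(q)\ll q^{1/k+\eps}\quad\text{for all }q .
\end{equation}
Then $\Gamma(d)\ll d^\eps(d/d_2)^{-1}d_2^{1/3}\ll d_2^{1/2}d^{-1/7}$, which is
(iii).

The matrix $(\sigma\omega_j)$ is invertible, so the $k$ linear forms
$\sigma\xi(x)$ satisfy only one linear relation up to scaling. This relation is
$\operatorname{Tr}(\omega^*\xi(x))=0$, where $\omega^*\neq0$ is orthogonal to
$\omega_1,\dots,\omega_s$ under the trace form. It involves all $k\geq3$ forms, so
no two of them are proportional. We can therefore fix $v_1,v_2\in\Z^s$ such that
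the binary form $P(t_1v_1+t_2v_2)$ has non-zero discriminant.

Deligne's bound \cite[Th\'eor\`eme 8.4]{Del} states that
$|\sum_{t_1,t_2\,(p)}e_p(F(t_1,t_2))|\leq(k-1)^2p$ if $p\nmid k$, $F$ has degree
$k$, and the leading form of $F$ has non-zero discriminant modulo $p$. Replace $x$
by $x+t_1v_1+t_2v_2$ in $G_p(h,m)$ and average over $t_1,t_2$. This gives
$G_p(h,m)\ll1/p$ for $p\nmid h$, and hence the first bound in \eqref{gamma}.

For the second bound, let $x$ be uniformly distributed modulo $q$. Orthogonality
gives $\Gamma(q)\leq q\max_b\Pr(P(x)\equiv b)$. Put $n=(b,q)$. Replace $x$ by $tx$
and average over units $t$. The congruence $t^kP(x)\equiv b$ forces $(P(x),q)=n$
and determines $t^k$ modulo $q/n$. Hence
\[
\Pr(P(x)\equiv b)\ll q^\eps\,\frac nq\,\Pr(n\mid P(x)).
\]
If $n\mid P(x)$, then $\xi(x)$ lies in the ideal $(\xi(x),n)$ of $O_K$, all of
whose elements have norm divisible by $n$. There are $O(n^\eps)$ ideals that
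contain $n$ and have this property. For each of them, the $x\in\Z^s$ with $\xi(x)$
in the ideal form a lattice whose non-zero vectors have length $\gg n^{1/k}$. Such
a lattice has density $O(n^{-s/k})$. Thus $\Pr(n\mid P(x))\ll n^{1/k-1+\eps}$,
which gives the second bound in \eqref{gamma} and completes the proof of Theorem
\ref{thm3}.\qed

\end{document}
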